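# Laminations of the closed principal hyperbolic domain in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blokh, Oversteegen, Ptacek and Timorin described the cubic laminations that satisfy certain necessary conditions for coming from the closure of the principal hyperbolic domain. We extend their theorem to an if-and-only-if classification in every degree. We then prove that every lamination in the classification without a Siegel gap is realized by a polynomial in that closure. No finiteness assumption is made on critical orbits, and no attracting fixed point is required.

## 1. Introduction

Let $\mathrm{PHD}_d$ be the set of monic centered polynomials of degree $d$ whose critical points all lie in the immediate basin of one attracting fixed point. Let $\sigma=\sigma_d$ be multiplication by $d$ on $\mathbb T=\mathbb R/\mathbb Z$.

A *lamination* is a closed equivalence relation on $\mathbb T$ with finite, pairwise unlinked classes, such that $\sigma$ maps classes onto classes and consecutive points of a class to consecutive points. We identify a Fatou gap with its set of angles. A *hole* of a closed subset of $\mathbb T$ is a component of its complement. A periodic class is *rotational* if its first return map is not the identity.

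A polynomial $P$ with connected Julia set has a lamination $\lambda_P$ if its Julia set is locally connected [T] or if it has no irrationally neutral cycle [K2].

### Previous results

- The main theorem of [BOPT16] concerns $d=3$. It describes each lamination of the Combinatorial Main Cubioid $\mathrm{CU}^c$ as a tuning or weak tuning of an invariant quadratic gap by a lamination of the main cardioid. It does not say which of these laminations occur in $\overline{\mathrm{PHD}}_3$.
- Luo [L] determined, in every degree, the Hubbard trees of the *geometrically finite* polynomials on $\partial\mathrm{PHD}_d$.
- Cao, Wang and Yin [CWY] proved local connectivity, rigidity and a boundary extension theorem on the part of $\partial\mathrm{PHD}_d$ where *an attracting fixed point persists*. Y. Wang [W] described the laminations on that part for $d=3$.
- Gao and Zeng [GZ] characterized the *subhyperbolic* polynomials in closures of bounded hyperbolic components.

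### New results

A hole $(s,t)$ of a nondegenerate class is *filled* if the chord $st$ is an edge of a Fatou gap contained in $[s,t]$.

**Definition.** A *center* of a lamination is an invariant Fatou gap or invariant rotational class $Z$ with the following property. Every hole of every nondegenerate periodic class $X$ is filled, except possibly, when $X\ne Z$, the hole whose closure contains $Z$. A lamination with a center is *central*.

Section 4 defines two operations that raise the degree by one. *Grafting* at an arbitrary angle $\theta$ inserts a critical leaf, or a periodic quadratic gap if $\theta$ is periodic. *Weak grafting* at a generic angle of a Fatou gap raises the degree of that gap.

**Theorem A.** *The central laminations of degree $2$ are those of the main cardioid. For $d\ge3$, a lamination of degree $d$ is central if and only if it is a graft or a weak graft of a central lamination of degree $d-1$.*

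**Theorem B.** *Let $d\geq 2$.*

1. *If $P\in\overline{\mathrm{PHD}}_d$ has a locally connected Julia set or has no irrationally neutral cycle, then $\lambda_P$ is central.*
2. *Every central lamination without a Siegel gap equals $\lambda_P$ for some $P\in\overline{\mathrm{PHD}}_d$ without irrationally neutral cycles.*

**Corollary C.** *The central cubic laminations are exactly those of $\mathrm{CU}^c$. Hence every lamination of $\mathrm{CU}^c$ without a Siegel gap is realized in $\overline{\mathrm{PHD}}_3$.*

Theorem A extends the main theorem of [BOPT16] to all degrees and adds its converse. Theorem B extends Luo's classification from geometrically finite polynomials to all polynomials without irrationally neutral cycles.

Siegel laminations are classified by Theorem A, but we do not claim to realize them. We also do not address whether the Main Cubioid equals $\overline{\mathrm{PHD}}_3$ as a set of polynomials.

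Major arcs, vassals and canonical laminations are adapted from [BOPT16]. Limits of pointed Fatou components are used as in Luo's work. The perturbation in Lemma 12 is related to the one in [GZ].

## 2. Standard facts

For (L1)–(L3) see [T, BL, K1]. A *piece* is a class or a Fatou gap. It is *critical* if $\sigma$ has degree at least $2$ on it. *Postcritical* pieces are the critical pieces and their forward images.

**(L1)** The sum of $\deg A-1$ over all pieces is $d-1$. This count is additive when a gap is subdivided. If $I$ is a hole of a class and $I'$ is the image hole, the count on the side of $I$ is $d|I|-|I'|$. The preimages of a piece have total degree $d$.

**(L2)** Fatou gaps are perfect and eventually periodic. Collapsing the edges of a periodic gap turns its return map into some $\sigma_m$, $m\ge2$, or into an irrational rotation (a *Siegel gap*). A nondegenerate class meeting a Fatou gap shares an edge with it and is eventually periodic or critical. Only finitely many such classes are periodic.

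Call an angle *free* if it is nonperiodic, lies in a Fatou gap, and has only one-point classes in its grand orbit. By (L2), all but countably many angles of a gap are free. So are all its nonperiodic rational angles of sufficiently large eventual period.

**(L3)** Attach to $\mathbb T/\lambda$ a cone over the boundary circle of each Fatou gap, with the vertex representing the gap. In the resulting space $T$, any two points are joined by a unique arc that crosses cones only along radii. We use only these arcs, so $T$ is a tree. Directions at a class correspond to its holes. Directions at a gap correspond to the classes meeting it.

The induced map $f:T\to T$ preserves height in the cones and is injective on arcs with no critical piece in their interior. Thus $f^m([x,y])$ is a finite tree containing $[f^mx,f^my]$. If the direction of a hole contains no critical point of $f^m$, then $\sigma^m$ maps that hole homeomorphically onto a hole. If a direction contains such a point, the image direction contains a critical value of $f^m$.

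We also use the following results on polynomials with connected Julia set.

**(P1)** [K2] Suppose $P$ has no irrationally neutral cycle. Then $\lambda_P$ has no Siegel gap. Its rational classes are the sets of angles of rays landing at eventually periodic points. Its Fatou gaps $G$ correspond to the bounded Fatou components $\Omega_G$. These correspondences respect dynamics, degrees and incidence. Every lamination without a Siegel gap is the lamination of a polynomial without neutral cycles.

**(P2)** [BOPT14] A polynomial in $\overline{\mathrm{PHD}}_d$ has no repelling periodic cutpoint, and at most one nonrepelling periodic point with multiplier different from $1$.

**(P3)** Bounded components of attracting and parabolic basins are Jordan domains [RY]. A closed ray landing at an eventually repelling point whose orbit contains no critical point moves continuously under perturbation [DH].

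A *marking* of $P$ is a choice of points $o_G\in\Omega_G$ such that all critical points in bounded Fatou components are marked and $P(o_G)=o_{\sigma G}$. We allow exactly one exception to this equality in each parabolic cycle, at a critical gap $V$. The return map of $\Omega_{\sigma V}$ is then unicritical, so it is conformally conjugate to
$$B(z)=\frac{z^m+r}{1+rz^m},\qquad r=\frac{m-1}{m+1}.\tag{1}$$

**(P4)** A lamination with rational critical classes and no Siegel gap is realized by a postcritically finite polynomial, by (P1) and the usual surgery in attracting basins. Suppose that all its periodic bounded Fatou components touch a repelling fixed point $x$ that is not postcritical. Then the lamination is also realized by a marked polynomial for which these components are immediate parabolic basins of $x$.

For the second assertion, use surgery in one critical component of each cycle to obtain the return map (1) with a smaller $r>0$. Then pinch the invariant arcs joining the attracting points to $x$. By [HT, CT], the pinching converges and gives a conjugacy on Julia sets.

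## 3. The order on a central lamination

Fix a center $Z$. Write $x\prec y$, and say that $y$ is *behind* $x$, if $x$ lies in the open arc $(Z,y)$. The direction towards $Z$ is *inward*, and all other directions are *outward*. The *root* of a gap $G\ne Z$ is the first class on $[G,Z]$. The hole of the root that $G$ fills is its *root hole*.

**Lemma 1.** *No $x\in T$ satisfies $x\prec f^nx$.*

*Proof.* Otherwise, orient $I=[Z,f^nx]$ away from $Z$. Let $u:I\to I$ be $f^n$ followed by retraction onto $I$. Then $u(Z)=Z$ and $u(x)>x$. Let $y$ be the last fixed point of $u$ before $x$, so that $u>\mathrm{id}$ on $(y,x]$.

By continuity, $f^n$ fixes $y$ and the direction from $y$ towards $x$. This direction cannot start along a radius, since $f^n$ would be the identity there. So $y$ is a nondegenerate periodic class with an unfilled outward hole, a contradiction. ∎

For pieces, write $A\lhd B$ if some $A'\prec B$ satisfies $\sigma^nA'=A$ for some $n\ge0$. Clearly $A\lhd B$ implies $\sigma A\lhd B$. By (L3), $A\lhd\sigma B$ implies $A\lhd B$. These facts make $\lhd$ transitive, and Lemma 1 makes it irreflexive.

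At a periodic piece $A\ne Z$, the inward direction maps to the inward direction. Otherwise some $y\prec A$ would satisfy $\sigma A\prec fy$, giving $\sigma A\lhd A$ and then $A\lhd A$. Therefore:

- Only $Z$ can be a rotational class or a periodic Siegel gap.
- The periodic gaps other than $Z$ correspond equivariantly, through their root holes, to the outward holes of nondegenerate periodic classes.

Call a critical piece $C\ne Z$ *outermost* if no critical piece $B$ satisfies $C\lhd B$. Every nontrivial central lamination has one. No postcritical piece lies behind an outermost piece $C$, and every critical piece that eventually maps onto $C$ is also outermost.

**Lemma 2.** *Let $C$ be outermost, and let $H$ be an open arc with endpoints in $C$ that does not contain the inward hole of $C$. For every inverse branch $g$ of $\sigma^m$ on $\overline H$, the set $g(C\cap\overline H)$ lies in a single piece that $\sigma^m$ maps onto $C$.*

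*Proof.* Let $\sigma^mC'=C$. Lift the part of the boundary of $C$ along $\overline H$ to the boundary of $C'$. By (L3), the holes along each lift map homeomorphically, because outward directions at $C$ contain no critical values. So each lift spans an arc that maps homeomorphically onto $\overline H$. By (L1), this accounts for all $d^m$ branches. ∎

## 4. Grafting and the proof of Theorem A

Let $d\ge3$ and $D=d-1$.

### Major arcs

An arc $H=(a,b)$ is a *major arc* if it is of one of two types.

- *Regular:* $|H|=1/d$, and the orbit of $\sigma a$ avoids $\overline H$.
- *Periodic:* $1/d<|H|<2/d$, the arcs $H_j=(\sigma^ja,\sigma^jb)$ for $1\le j\le p$ have disjoint closures, $H_p=H$, and $\sigma:H_j\to H_{j+1}$ is a homeomorphism for $j<p$.

Given $\theta\in\mathbb T$, assign to each $t$ the mass
$$\mu_\theta(t)=\sum_{m\ge0,\ \sigma_D^mt=\theta}d^{-m-1}.$$
The total mass is $1$, and
$$d\,\mu_\theta(t)=\mu_\theta(\sigma_Dt)+\mathbf 1_{t=\theta}.\tag{2}$$

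Blow up each $t$ to an arc of length $\mu_\theta(t)$. Let $\pi$ be the collapsing map, and let $U$ be the Cantor set left after removing the interiors of these arcs. By (2), $\sigma_D$ lifts to a map $x\mapsto dx+\mathrm{const}$ on $U$. Choose the origin so that the constant vanishes. This finite choice is part of the data of a graft.

The interior $H$ of $\pi^{-1}(\theta)$ is a major arc, periodic exactly when $\theta$ is periodic. The set $U$ consists of the points that never enter $H$. The measure $\mu_\theta$ has full support and is weakly continuous in $\theta$. So if $\theta_n\to\theta$, we can and do choose origins so that $\pi_n\to\pi$ uniformly.

**Lemma 3.** *Every major arc arises in this way.*

*Proof.* Extend $\sigma|_{\mathbb T\setminus H}$ affinely over $H$ to a monotone map $s$ of degree $D$. On lifts, $\pi=\lim D^{-n}s^n$ is a monotone semiconjugacy to $\sigma_D$. It collapses $H$ to a point $\theta$, since the lifted iterates of $H$ have bounded length. Put $I=\pi^{-1}(\theta)$. By expansion off $H$, every nondegenerate fiber eventually maps onto $I$.

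If $\theta$ is nonperiodic, $s(I)$ is therefore a point, and $I=\overline H$.

If $\theta$ has period $q$, then $s^q:I\to I$ is monotone and onto, with slope $d^q$ off $H$. Hence $s^q(\overline H)\subset\overline H$. This excludes the regular type. In the periodic type it forces $s^q$ to fix $a$ and $b$, so again $I=\overline H$.

Thus the fiber lengths satisfy (2), which determines them. ∎

### The canonical lamination

Put $H^*=(b-1/d,a+1/d)$, so that $H^*=H$ in the regular case. Put $U^*=\overline{H^*}\cap\sigma^{-1}U$. The *copies* of $U$ are $U$ itself and the sets $W=g(U^*)$, where $g$ is an inverse branch of $\sigma^m$ on $\overline{H^*}$, $m\geq0$. Give such a copy the coordinate $\pi_W=\pi\circ\sigma^{m+1}$, and set $\pi_U=\pi$.

In the periodic case, define the *vassal*
$$V=\{x\in\overline H:\sigma^{np}x\in\overline H\setminus H^*\text{ for all }n\geq0\}.$$
It is the Cantor set of a two-branch horseshoe.

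These sets fit together as in [BOPT16, §3.2]. In the regular case, each hole $g(H)$ of $U$ receives the copy $g(U^*)$. Its inner holes are again pullbacks of $H$, and we repeat. In the periodic case, each hole $g(H)$ of $U$ receives a *vassal gap* $g(V)$. Its inner holes are pullbacks of $H^*$ and receive copies of $U$, and we continue alternately.

The resulting edges are pairwise disjoint and form a null sequence. They define a lamination $\Lambda$ whose Fatou gaps are the copies and the vassal gaps. In the regular case, its leaves are the chords spanning the arcs $g(H)$.

### Grafts

Let $\kappa$ be a lamination of degree $D$. The *graft* $\mathrm{Gr}_\theta\kappa$ is the equivalence relation generated by the pairs $x,y$ in a common copy $W$ for which $\pi_Wx$ and $\pi_Wy$ are $\kappa$-equivalent. The *lift* of a Fatou gap $G$ to $W$ is the perfect part of $W\cap\pi_W^{-1}G$.

**Lemma 4.**

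(a) *$\mathrm{Gr}_\theta\kappa$ is a lamination. Its Fatou gaps are the lifts and the vassal gaps. Pieces lifted to $U$ keep their degrees, except that in the regular case the class of $\theta$ gains one. All other pieces except $V$ are noncritical.*

(b) *Let $\lambda\supset\Lambda$ be a lamination, having $V$ as a gap in the periodic case. Then $\lambda=\mathrm{Gr}_\theta\kappa$ for a lamination $\kappa$.*

(c) *A center of $\kappa$ lifts to a center of the graft. A center of the graft contained in $U$ projects to a center of $\kappa$.*

*Proof.* (a) In the periodic case the copies are disjoint. In the regular case they form a tree: each copy has one child at each iterated preimage $t$ of $\theta$, and the child is attached at its own coordinate $\sigma_D\theta$. The class of $\sigma_D\theta$ contains no such $t$, since $\theta$ is nonperiodic. So each nondegenerate class involves one copy and at most finitely many of its children.

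In both cases, classes are finite and unlinked. The generating relation is closed because the copies form a null sequence. Chains have bounded length, so the graft is closed. A hole of a class meeting a copy either corresponds to a hole of a $\kappa$-class or faces a vassal gap. Its endpoints map to those of a hole of the same kind. This gives invariance. The assertions about gaps and degrees follow from the construction.

(b) Let a $\lambda$-class $X$ meet a gap $W$ of $\Lambda$. Any hole of $X$ that meets $W$ has its endpoints in $W$, since $X$ is unlinked with the classes of the edges of $W$. For $W=U$, this shows that $\kappa=\pi(\lambda|_U)$ preserves consecutiveness. So $\kappa$ is a lamination.

Suppose $W$ has degree one. Then $\sigma$ preserves its cyclic order, so a point of $W$ in a hole of $X$ maps into a hole of $\sigma X$. Hence two points of $W$ are equivalent exactly when their images are. By induction, $\lambda$ and $\mathrm{Gr}_\theta\kappa$ agree on every gap of $\Lambda$. A class of either lamination contains all leaves of $\Lambda$ separating two of its points, so the laminations coincide.

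(c) Nondegenerate periodic classes of the graft lie in $U$. Their holes are lifts of holes of periodic $\kappa$-classes, or are arcs $H_j$. The arcs $H_j$ are filled by vassal gaps. The lifted hole of a one-point class is inward. Any other lifted hole is filled exactly when the original is. Finally, a rotational class is never an edge of $U$, so it projects to a rotational class. ∎

If $\theta$ is free for $\kappa$, every leaf of $\Lambda$ is a class of the graft with Fatou gaps on both sides. Erasing these isolated leaves gives a lamination, the *weak graft*. Erasure preserves periodic classes and filled holes. So weak grafts of central laminations are central.

**Lemma 5.** *Let $C$ be an outermost Fatou gap of a central lamination $\lambda$. Let $H=(a,b)$ have endpoints in $C$ with $\sigma a=\sigma b$, and let the boundary of $C$ along $H$ cover that of $\sigma C$ once. Suppose that $\overline H$ meets neither the root of $C$ nor any class in the forward orbit of the class of $\sigma a$.*

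*Then $H$ is a regular major arc. The relation $\lambda^+$ generated by $\lambda$ and $\Lambda$ equals $\mathrm{Gr}_\theta\kappa$ with $\kappa$ central. Only $C$ and its iterated preimages are subdivided.*

*Proof.* Outward holes of $C$ map homeomorphically, so $|H|=1/d$ and $H$ is regular. By Lemma 2, the leaves of $\Lambda$ are diagonals of iterated preimages of $C$.

The classes of $a$ and $b$ lie behind $C$, so they are not postcritical. They are therefore distinct, and their iterated preimages map onto them injectively. By hypothesis, neither returns to $\overline H$. Thus each $\lambda$-class contains at most one endpoint of a leaf of $\Lambda$.

So $\lambda^+$ joins classes in pairs along a null sequence of diagonals. The pair joined by $ab$ covers its image class twice. Every other pair maps to a pair, preserving cyclic order. Hence $\lambda^+$ is a lamination.

Periodic classes and the center are unchanged. Filled periodic holes stay filled, since a null sequence cannot accumulate on an edge. The center avoids $H$, so it lies in $U$. Apply Lemma 4. ∎

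### Proof of Theorem A

A central quadratic lamination has at most one periodic rotational set, so it belongs to the main cardioid by [BOPT16, Proposition 5.1]. Conversely, a cardioid lamination has at most one nondegenerate periodic class, with all holes filled, and is central.

For $d\geq3$, we have shown that grafts and weak grafts of central laminations are central. The trivial lamination is a weak graft of the trivial one. Let $\lambda$ be central and nontrivial. There are three reductions at an outermost piece $C$.

**(I) $C$ is a class.** Let $H$ span $\#\sigma C$ consecutive outward holes of $C$. Then $|H|=1/d$. No forward image of $C$ equals $C$ or lies behind it, so $H$ is regular. Lemma 2 gives $\lambda\supset\Lambda$. By Lemma 4, $\lambda$ is a graft of a central lamination.

**(II) $C$ is a nonperiodic gap, or a periodic gap of return degree $m\ge3$.** We choose $H$ as in Lemma 5 with $a$ free. In the nonperiodic case, any free $a\in C$ just after the root works.

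In the periodic case, put $e=\deg C$. Use the coordinate on $C$ in which the return map is $\sigma_m$ and the root is $0$. Take the arc $[s,s+1/e]$ with
$$s=\frac1m+\frac1{m^k-1},\qquad k\text{ large}.$$
It lies in $(0,1)$ because $1/m+1/e\le5/6$. The orbit of $ms$ has period $k$ and lies in $(0,s)$. For large $k$ the endpoints are free.

In both cases Lemma 5 gives $\lambda^+=\mathrm{Gr}_\theta\kappa$. The new leaves join one-point classes and have Fatou gaps on both sides. So $\theta$ is free for $\kappa$, and $\lambda$ is the weak graft.

**(III) $C$ is a periodic gap of degree $2$ and is the only critical piece in its grand orbit.** Let $H$ be its root hole. No gap of the cycle lies behind another, so their root holes are disjoint. These holes contain no critical piece but $C$.

If two of them shared an endpoint, their class would be rotational, with a single cycle of holes. Then $C$ would be the only critical piece, contrary to $d\geq3$. So by (L1) and (L3), $H$ is a periodic major arc. We have $C\subset V$, and equality holds because both have return degree two.

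By Lemma 2, each vassal gap lies in a gap of $\lambda$. The first entry of that gap into $C$ has degree one, so the two gaps coincide. Thus $\lambda\supset\Lambda$, and Lemma 4 applies.

If neither (I) nor (II) applies to any outermost piece, then (III) does, because critical preimages of outermost pieces are outermost. ∎

By induction on $d$, a central lamination has only countably many nondegenerate classes.

**Lemma 6.** *Let $\lambda$ be central.*

(a) *The arc between two distinct classes passes through a Fatou gap. If every Fatou gap of $\lambda$ is a Fatou gap of a lamination $\lambda'$, then $\lambda'=\lambda$.*

(b) *Let $\mathcal V$ be a grand orbit of Fatou gaps, none meeting a critical or rotational class. Then distinct members of $\mathcal V$ meet no common class, and the arc between them passes through a gap outside $\mathcal V$.*

*Proof.* (a) Classes in the interior of an arc are nondegenerate, so the first claim follows from countability. Hence every edge of a class is an edge of a Fatou gap or a limit of such edges. This gives $\lambda\subset\lambda'$. Distinct $\lambda$-classes are separated by a common gap, so they remain distinct in $\lambda'$.

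(b) Two distinct members meeting a common class stay distinct under iteration. So we may assume that they belong to one cycle. Neither is behind the other, so the class is the root of both. An iterate carrying one gap to the other then rotates this class, a contradiction.

The classes on the arc between two members form a nonempty countable compact set. An isolated one meets two gaps of the arc, and these cannot both be in $\mathcal V$. ∎

## 5. Proof of Theorem B(1)

Let $P_n\in\mathrm{PHD}_d$ converge to $P$. Let $\alpha_n$ be their attracting fixed points and $A_n$ their basins. We may assume $\alpha_n\to\alpha$.

Let $S$ be a sector between consecutive rays at a periodic point $x$, with $\alpha\notin S$. We claim that $S$ contains an attracting petal of $x$.

Suppose not. Let $P^N$ fix the two rays, and let $g$ be its local inverse at $x$. Either $x$ is repelling, or $\overline S\setminus\{x\}$ lies in the repelling petals near $x$. In both cases $g^k\to x$ uniformly on $\overline S$ near $x$.

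Choose a small smooth crosscut $\gamma$ of $S$, transverse to both rays, that separates $x$ from a repelling periodic point in $S$. For large $k$, the crosscut $\gamma'=g^k\gamma$ separates $x$ from $\gamma$. Compact parts of rays depend continuously on the polynomial. So there are nearby crosscuts $\gamma_n,\gamma_n'$ ending on the corresponding rays of $P_n$, with $P_n^{Nk}(\gamma_n')=\gamma_n$.

Together with the outer parts of the rays, $\gamma_n$ separates $\alpha_n$ from a point of $J(P_n)=\partial A_n$. So $\gamma_n$ meets $A_n$. Every path in $A_n$ from $\alpha_n$ to $\gamma_n$ first crosses $\gamma_n'$. In the hyperbolic metric of $A_n$, therefore,
$$\operatorname{dist}(\alpha_n,\gamma_n'\cap A_n)<\operatorname{dist}(\alpha_n,\gamma_n\cap A_n).$$
The Schwarz lemma for $P_n^{Nk}$ gives the opposite inequality. This proves the claim, and the petal shows that the hole corresponding to $S$ is filled.

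Under either hypothesis of B(1), $\alpha$ is not a Cremer point. If it is attracting or Siegel, take $Z$ to be its gap. If it is parabolic with multiplier different from $1$, take its class. If its multiplier is $1$, take the gap of one of its immediate basins. By the claim, $Z$ is a center. ∎

## 6. Approximating laminations

From now on central laminations have a chosen center and no Siegel gap. We pass to subsequences freely.

A Fatou gap is *principal* if it eventually maps to $Z$ or, when $Z$ is a class, to a gap meeting $Z$. Let $\mathcal G$ be a union of grand orbits of Fatou gaps that includes the principal ones. We write $\lambda_n\to\lambda$ *along $\mathcal G$* if each $G\in\mathcal G$ has, for large $n$, a *continuation* $G_n$, a Fatou gap of $\lambda_n$, such that:

- **(C1)** $G\subset\liminf G_n$.
- **(C2)** For fixed $G\ne G'$ and large $n$, we have $G_n\neq G_n'$ and $\sigma G_n=(\sigma G)_n$.
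- **(C3)** The critical gaps of $\lambda_n$ are the continuations of the critical members of $\mathcal G$, with the same degrees.
- **(C4)** The center of $\lambda_n$ is $Z_n$ if $Z$ is a gap. Otherwise it is a class with the same rotation number as $Z$.

Every cycle of gaps contains a critical gap. So the cycles of gaps of $\lambda_n$ correspond to those in $\mathcal G$.

**Lemma 7.** *Let $\kappa_n\to\kappa$ along $\mathcal G$, and let $\theta_n\to\theta$.*

(a) *If the $\theta_n$ are nonperiodic, the grafts converge along the lifts of $\mathcal G$.*

(b) *If $\theta_n=\theta$ is periodic, they converge along these lifts and the vassal gaps.*

(c) *If $\theta\in G\in\mathcal G$ and $\theta_n\in G_n$ are free, the weak grafts converge along the gaps containing lifts of $\mathcal G$.*

*Proof.* In (a), every limit of the arcs $H_n$ has length $1/d$ and lies in $\overline H$, so it contains $H^*$. In (b), $H_n=H$. In both cases the branch $g$ defining a copy $W$ also defines a copy $W_n$.

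Continue the lift of a gap to $W$ by the lift of its continuation to $W_n$. Uniform convergence of $\pi_n$ gives (C1) on $U$, and pulling back gives it on the other copies. Lemma 4 gives the remaining conditions.

For (c), suppose $\sigma_D^mt=\theta$ and $t\in G'$. Let $t_n\to t$ be the corresponding preimage of $\theta_n$. By counting degrees, $t_n\in G_n''$ for some $\sigma_D^m$-preimage $G''$ of $G$. The gap $G'$ accumulates on $t$ from both sides. If $G''\ne G'$, then (C1) would make $G_n'$ and $G_n''$ linked. Hence $t_n\in G_n'$ for large $n$.

Two lifts merge in the weak graft exactly when the finite path of copies between them can be followed by entering and leaving each copy in the same gap. This involves finitely many points $t$ and the point $\sigma_D\theta$. By the previous paragraph, two fixed lifts merge exactly when their continuations do, for large $n$. This gives (C1), (C2) and (C4). Additivity in (L1) gives (C3). ∎

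Call a central lamination *tame* if each critical class has two points and its forward images are one-point rational classes on principal gaps.

**Proposition 8.** *Every central lamination is a limit of tame ones along all its Fatou gaps.*

*Proof.* By Theorem A and its proof, the lamination and its center are obtained by successive grafts and weak grafts from a quadratic lamination without a Siegel gap. That quadratic lamination has no critical class.

Perform the same operations with perturbed angles, using Lemma 7. Keep periodic angles fixed. For a weak graft, choose nearby free angles on the continued gap. For a graft at a nonperiodic $\theta$, choose free rational $\theta_n\to\theta$ on principal gaps, with eventual periods tending to infinity. Such angles are dense in $\mathbb T$.

Each operation of the last kind creates a critical class of the required form. Later operations preserve this form. Indeed, free angles avoid the grand orbit of that class, and for large $n$ so do the finitely many periodic grafting angles. ∎

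The next proposition removes one cycle of gaps. Its critical points are replaced by critical classes satisfying fixed orbit relations.

Let $V$ be a critical, periodic, nonprincipal gap with grand orbit $\mathcal V$. Let $\mathcal G$ consist of all other Fatou gaps. List the critical members of $\mathcal V$ as $C_1,\dots,C_\nu$, repeating each $C$ exactly $\deg C-1$ times. Let $k(C)$ be the least $k\ge1$ with $\sigma^{k-1}C=V$. Let $\vartheta$ be the terminal endpoint of the root hole of $\sigma V$.

**Proposition 9.** *Assume that the critical classes of $\lambda$ are rational, and that no member of $\mathcal V$ meets a critical class or has a periodic gap behind it. Then there exist*

- *central laminations $\lambda_n\to\lambda$ along $\mathcal G$,*
- *nonperiodic rational angles $\vartheta_n\to\vartheta$ with eventual periods tending to infinity, and*
- *angles $x_{i,n}\to x_i\in C_i$ with $\sigma^{k(C_i)}x_{i,n}=\vartheta_n$,*

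*such that the critical classes of $\lambda_n$, counted with multiplicity, are the classes of the $x_{i,n}$ together with classes whose orbits have bounded size.*

*Proof.* We induct on $d$. For $d=2$ there is no such $V$.

If some critical piece $C$ satisfies $V\lhd C$, choose an outermost one. By hypothesis it is not a periodic gap. Otherwise all critical members of $\mathcal V$ are outermost, and we choose one, with $C\ne V$ if possible.

*Initial case: $C=V$ and $\deg V=2$.* Reduction (III) gives $\lambda=\mathrm{Gr}_\theta\kappa$, with $\theta$ of some period $p$. Take rational $\theta_n\searrow\theta$ with $\sigma_D\theta_n$ nonperiodic and with eventual periods tending to infinity. Put $\lambda_n=\mathrm{Gr}_{\theta_n}\kappa$ and apply Lemma 7(a).

The interval $[\theta,\theta_n]$ contains a $\sigma_D^{jp}$-preimage of $\theta_n$ for every $j\geq0$. So its $\pi_n$-preimage has length at least $\sum_jd^{-jp-1}=|H|$. These preimages accumulate only in $\overline H$, so their terminal endpoints $b_n$ converge to $b$. Take $x_{1,n}=b_n$ and $\vartheta_n=\sigma b_n$.

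*Remaining cases.* If $C$ is a class, use reduction (I). If $C\in\mathcal G$, use reduction (II).

If $C\in\mathcal V$, we apply Lemma 5 with special endpoints. Put $e=\deg C$, $k=k(C)$ and $m=\deg(\sigma^k|_C)$. Either $C\neq V$ and $m\ge2e$, or $C=V$ and $m=e\ge3$. In both cases $m/e+1\le m-1$.

At most one of the $m$ points of $C\cap\sigma^{-k}\vartheta$ lies in the root. So $m/e+1$ consecutive ones span a closed arc $\overline H$ that avoids the root. Its endpoints have the same image. A forward image of their classes could lie behind $C$ only at a return of $C$ to itself, and at such a time it is the root. Thus Lemma 5 applies.

In all three cases, $\lambda$ equals or is subdivided into $\mathrm{Gr}_\theta\kappa$ with $\theta$ nonperiodic. Send each gap of $\kappa$ to the gap of $\lambda$ containing its lift to $U$. This map is equivariant and preserves betweenness. It is injective, since leaves of $\Lambda$ do not separate $U$. It is bijective on periodic gaps, since root holes are preserved. Critical degrees are unchanged, except that $C$ loses one.

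So $\kappa$ and the gap corresponding to $V$ satisfy the hypotheses, with the same entry times. Let $\kappa_n,\vartheta_n',x_{i,n}'$ be given by induction. Define $\lambda_n$ as follows.

- If $C$ is a class, graft $\kappa_n$ at $\theta_n=\theta$.
- If $C\in\mathcal G$, weakly graft at free angles $\theta_n\to\theta$ on the continued gap.
- If $C\in\mathcal V$, graft at the angles $\theta_n\to\theta$ with $\sigma_D^k\theta_n=\vartheta_n'$.

By Lemma 7, $\lambda_n\to\lambda$ along $\mathcal G$.

The angle $\vartheta_n'$ never maps to $\theta_n$. In the three cases this follows, respectively, from its large eventual period, from freeness, and from nonperiodicity. So it has a unique lift $\vartheta_n$, and $\vartheta_n\to\vartheta$. Lift the $x'_{i,n}$ to $U_n$. The orbit relations persist.

If the limit $x_i'$ has a one-point $\pi$-fiber, these lifts converge to a point of $C_i$. Otherwise $\sigma_D^jx_i'=\theta$ for some $j<k(C_i)$, which is possible only when $C\in\mathcal V$. By Lemmas 2 and 6(b), both endpoints of the fiber lie in $C_i$, and $\sigma^jC_i=C$. Hence $k(C_i)=j+k$, and so $\sigma_D^jx'_{i,n}=\theta_n$ for large $n$. The fibers then have constant length, and their endpoints converge to points of $C_i$.

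Finally, orbits of bounded size lift to orbits of bounded size. The new critical multiplicity is carried by a fixed rational angle if $C$ is a class. If $C\in\mathcal V$, it is carried by the endpoint $a_n\to a\in C$ of $H_n$, which is the one additional $x_{i,n}$. ∎

## 7. Realization

A *standard realization* of $(\lambda,Z)$ is a marked polynomial $P\in\overline{\mathrm{PHD}}_d$ without irrationally neutral cycles such that $\lambda_P=\lambda$, and such that $\Omega_Z$ is superattracting if $Z$ is a gap. By (P2), a rotational center corresponds to a parabolic point whose multiplier is given by its rotation number. Also by (P2), all periodic bounded components other than $\Omega_Z$ are parabolic.

### Limits

**Lemma 10.** *Let $\lambda_n\to\lambda$ along $\mathcal G$, and let standard realizations $P_n$ of $\lambda_n$ converge to $P$. Then $P$ has no irrationally neutral cycle, and every $G\in\mathcal G$ is a Fatou gap of $\lambda_P$. On these gaps the markings converge to a marking.*

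*Moreover, for $t,t'$ in a dense subset of $G$, the rays at $t,t'$ and a crosscut of $\Omega_G$ joining them are uniform limits of the corresponding rays of $P_n$ and paths in $\Omega_{G_n}$ joining them.*

*Proof.* By (C4), $P$ has a fixed point whose multiplier is $0$ or a root of unity other than $1$. So (P2) excludes irrationally neutral cycles.

*Step 1: the components converge.* Let $\phi_{G,n}:\mathbb D\to\Omega_{G_n}$ be Riemann maps sending $0$ to the marked points. In these coordinates, $P_n$ is $z^{\deg G}$ followed by a disc automorphism. By (1), these automorphisms lie in a compact set. So we may assume $\phi_{G,n}\to\phi_G$, with
$$P\circ\phi_G=\phi_{\sigma G}\circ B_G,\qquad \deg B_G=\deg G,$$
where the $B_G$ are Blaschke products.

If $Z$ is a gap, $\phi_Z$ is nonconstant because the basins contain a fixed disc. Let $G\ne Z$ be critical and periodic. If $\phi_G$ were constant, its value would be a superattracting periodic point of $P$. The marked points of $\Omega_{G_n}$ would then lie in attracting basins, which is false. The functional equation now shows that every $\phi_G$ is nonconstant, hence univalent.

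Put $E_G=\phi_G(\mathbb D)$. It lies in a bounded Fatou component, and $P(\partial E_G)\subset\partial E_{\sigma G}$. Suppose some $E_G$ is not the whole component. After iteration, $G$ has some period $p$ and there is a point $y\in\partial E_G$ in the same component.

If $G=Z$, the orbit of $y$ converges to an interior point of $E_Z$, which is impossible. Otherwise the component is parabolic, again because attracting basins are stable. Take $x\in E_G$, and put $x_j=P^{jp}x$ and $y_j=P^{jp}y$. The Fatou coordinate gives
$$|y_j-x_j|=O(|x_{j+1}-x_j|).$$
Since $y_j\in\partial E_G$, Koebe's theorem bounds the hyperbolic distance from $x_j$ to $x_{j+1}$ in $E_G$ away from zero. But the return map of $E_G$ is conformally conjugate to that of the parabolic basin $\Omega_{G_n}$, where this distance tends to zero.

So $E_G$ is a Fatou component. Let $\widehat G$ be its gap in $\lambda_P$. Then $\deg\widehat G=\deg G$ and $\sigma\widehat G=\widehat{\sigma G}$.

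*Step 2: $\widehat G\subset\liminf G_n$.* Consider rational $t\in\widehat G$ whose landing point $y$ is eventually repelling and has no critical point in its orbit. Such $t$ are dense in $\widehat G$.

Suppose $y$ is periodic. Let $g$ be the contracting local inverse of an iterate fixing $y$ and $E_G$. Since $E_G$ is a Jordan domain, there is an arc in $E_G$ near $y$ joining a point $x$ to $g(x)$. A small perturbation of it joins $x$ to $g_n(x)$ in $\Omega_{G_n}$, where $g_n$ is the perturbed branch. Its images under $g_n$ form a path in $\Omega_{G_n}$ landing at the continuation of $y$. These paths converge uniformly. Local inverse branches handle preperiodic $y$.

By (P3), the ray of $P_n$ at $t$ lands at this continuation. By (P2), it is the only such ray. So $t\in G_n$ for large $n$. This also supplies the crosscuts in the statement.

*Step 3: $\widehat G=G$.* Extend $\sigma|_{G_n}$ affinely over holes to a monotone circle map of degree $\deg G$. These maps are $d$-Lipschitz. A limit $s_G$ has the same degree and agrees with $\sigma$ on $G\cup\widehat G$. All but countably many points have exactly $\deg G$ preimages under $s_G$.

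For periodic $G$, let $s$ be the composition of these maps around the cycle, and let $h$ be its monotone semiconjugacy to $\sigma_m$. For all but countably many $x\in G$, counting preimages shows that the whole backward $s$-orbit of $x$ lies in $G$. It is dense in $G$ by (L2). Therefore $h(G)=\mathbb T$. The same holds for $\widehat G$.

Both gaps thus contain all one-point fibers of $h$, so their intersection is uncountable. The backward orbit of a suitable common point is dense in both, and $G=\widehat G$.

Finally, if $\sigma G=\sigma\widehat G$, counting preimages shows that the perfect sets $G$ and $\widehat G$ differ by a countable set. So they are equal. Induction on the preperiod finishes the proof. ∎

### The base case

**Lemma 11.** *If $\lambda$ is tame and all its gaps are principal, the arc from $Z$ to each critical piece consists of finitely many radii.*

*Proof.* Let $T_0$ be the set of points joined to $Z$ within finitely many radii. It is a forward invariant subtree, and every critical piece eventually enters it.

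Suppose $C$ is $\lhd$-minimal among the critical pieces outside $T_0$. Choose $n$ with $f^nC\in T_0$. Each critical point of $f^n$ in $(Z,C)$ passes through a critical piece $B\lhd C$, so its $f^n$-image lies in $T_0$. These points divide $[Z,C]$ into finitely many arcs that map homeomorphically into $T_0$. Hence $C\in T_0$, a contradiction. ∎

**Lemma 12.** *A tame lamination whose gaps are all principal has a standard realization.*

*Proof.* By (P4), there is a marked polynomial $P$ with this lamination and with a superattracting or parabolic center. We must show $P\in\overline{\mathrm{PHD}}_d$.

Translate the central fixed point to $0$. Parametrize monic polynomials $P_t$ fixing $0$ by their critical points $t=(c_1,\dots,c_{d-1})$, with $P=P_{t_0}$. We define $d-1$ holomorphic functions vanishing at $t_0$.

*Julia critical points.* Such a point $c_i$ is simple. Its critical value $v_i$ maps without further branching to a repelling cycle, with multiplier $\rho_i(t)$. Pull back a linearizing coordinate to get a coordinate $\chi_{i,t}$ near $v_i$. Use the function $\chi_{i,t}(P_t(c_i))$.

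*Superattracting center.* For each Fatou critical point use $P_t^k(c_i)$, where $k\ge0$ is its first arrival time at $0$ under $P$.

*Parabolic center.* Let the multiplier $\omega$ have order $q$, and let there be $\ell$ cycles of petals. Choose one index $j$ for the critical point in each of the $\ell$ exceptional components. Every other Fatou critical point satisfies a relation $P^k(c_i)=c_j$; use $P_t^k(c_i)-c_j$. Removing nonresonant terms, holomorphically in $t$, gives the local form
$$P_t(z)=\omega_tz\bigl(1+b_1z^q+\dots+b_\ell z^{\ell q}\bigr)+O(z^{\ell q+2}),\qquad b_\ell(t_0)\neq0.$$
Use also the $\ell$ functions $\omega_t-\omega,b_1,\dots,b_{\ell-1}$.

The common zero $t_0$ is isolated. Indeed, the zero set lies in the algebraic set where the critical orbit relations above hold and, in the parabolic case, $0$ has multiplier $\omega$ and at least $\ell$ cycles of petals. Each such cycle attracts its own infinite critical orbit, and the relations allow at most $\ell$ independent ones. So all critical orbits are bounded on this algebraic set. It is therefore bounded, hence finite.

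In the coordinate $\chi_{i,t_0}$, choose a small arc from a point $w_i$ to $w_i/\rho_i(t_0)$ inside the Fatou component touching $v_i$. By Rouché's theorem in several variables, there are $t_n\to t_0$ at which
$$\chi_{i,t}(P_t(c_i))=w_i\rho_i(t)^{-n},\qquad \omega_t=(1-1/n)\,\omega\ \text{ in the parabolic case},$$
and all the other functions vanish. Put $Q_n=P_{t_n}$, and let $A_n$ be the full attracting basin of $0$.

In the parabolic case, use the coordinate $u=\mathrm{const}\cdot z^{-\ell q}$. In it, $Q_n^q$ has the form
$$u\mapsto R_n\bigl(u+1+O(|u|^{-1/(\ell q)})\bigr),\qquad R_n>1,$$
with a uniform error term. So the petals $\operatorname{Re}u>R$, for a fixed large $R$, form together with $0$ a connected subset of $A_n$. In both cases, each compact subset of a bounded Fatou component $\Omega$ of $P$ lies in $A_n$ for large $n$. Thus $\Omega$ determines a component of $A_n$.

We claim that two touching components of $P$ determine the same component of $A_n$ for large $n$. By (L2) and tameness, their common point maps without branching to $0$ or to a Julia critical point $c_i$. At $0$, the petals provide the connection.

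At $c_i$, the rescalings of the chosen arc, slightly perturbed, form a path in $A_n$ from $\chi_{i,t_n}^{-1}(w_i)$ to the critical value. Its local preimage is connected, contains the critical point, and joins the two components. Local inverse branches carry these connections to any given finite set of touching points, provided the arcs and petals were chosen small enough.

By Lemma 11, finitely many such connections put all critical points of $Q_n$ in the immediate basin of $0$. So $Q_n\in\mathrm{PHD}_d$ up to translation. ∎

### Proof of Theorem B(2)

We prove that every central lamination without a Siegel gap has a standard realization, by induction on its number of cycles of Fatou gaps.

By Proposition 8 and Lemmas 10 and 6(a), it suffices to treat a tame $\lambda$ with the given number of cycles. If all its gaps are principal, Lemma 12 applies. This includes the case of one cycle.

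Otherwise choose $V$ maximal for $\lhd$ among the critical, periodic, nonprincipal gaps. Maximality and tameness give the hypotheses of Proposition 9. The resulting $\lambda_n$ have one cycle fewer, so they have standard realizations $P_n$. Let $P\in\overline{\mathrm{PHD}}_d$ be a limit. By Lemma 10, all members of $\mathcal G$ are gaps of $\lambda_P$. By Theorem B(1), $\lambda_P$ is central.

*Step 1: $\lambda\subset\lambda_P$.* By Lemma 6(b), at most one hole of a nondegenerate $\lambda$-class is filled by a member of $\mathcal V$. Again by Lemma 6, the chord of every other hole is an edge of a member of $\mathcal G$ or a limit of such edges. So the class lies in a $\lambda_P$-class.

Let $\mathcal V'$ be the set of Fatou gaps of $\lambda_P$ outside $\mathcal G$. Each lies in a member of $\mathcal V$. Conversely, each $G\in\mathcal V$ contains one. Indeed, two inequivalent points of $G$ are separated by a gap of $\lambda_P$, and that gap must lie in $G$.

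*Step 2: $\mathcal V'$ is a single grand orbit.* Let $\tau$ be the number of critical classes of $\lambda$. By Proposition 9, the critical points of $P$ outside the components $\Omega_G$, $G\in\mathcal G$, are $\tau$ points with finite orbits and points $c_1,\dots,c_\nu$ satisfying
$$P^{k(C_i)}(c_i)=v\tag{3}$$
for a common point $v$. Here $c_i$ is the limit of the landing points of the rays of $P_n$ at $x_{i,n}$.

Every cycle in $\mathcal V'$ is parabolic by (P2). So it attracts some $c_i$, and hence it attracts $v$. Thus there is exactly one such cycle, and it attracts all the $c_i$.

*Step 3: $\lambda_P=\lambda$.* By Step 2, the classes of $\lambda_P$ have total critical multiplicity $\tau$. The $\tau$ critical classes of $\lambda$ have members of $\mathcal G$ on both sides. So they are exactly the critical classes of $\lambda_P$. By (P2), the only possible rotational class of $\lambda_P$ is $Z$, whose holes are filled by members of $\mathcal G$. Therefore Lemma 6(b) applies to $\mathcal V'$.

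Suppose some $G\in\mathcal V$ properly contains $A\in\mathcal V'$. Some hole of $A$ contains infinitely many points of $G$, so $G$ contains a second gap $A'\in\mathcal V'$. All gaps between $A$ and $A'$ lie in $G$, hence belong to $\mathcal V'$. This contradicts Lemma 6(b). So $\mathcal V'=\mathcal V$, and Lemma 6(a) gives $\lambda_P=\lambda$.

*Step 4: the marking.* We claim $c_i\in\Omega_{C_i}$. Otherwise $c_i\in\Omega_A$ for another $A\in\mathcal V$. Choose $G\in\mathcal G$ between $A$ and $C_i$. Lemma 10 provides two rays and a crosscut of $\Omega_G$ that separate $c_i$ from the ray at $x_i$ and persist for $P_n$. For large $n$, they would separate the ray at $x_{i,n}$ from its own landing point, which is impossible.

By (3), for every $G\in\mathcal V$ the proper map $P^{k(G)}:\Omega_G\to\Omega_{\sigma V}$ has no critical value other than $v$. So $v$ has a unique preimage $o_G$ in $\Omega_G$. These points extend the marking to $\mathcal V$, with $V$ as the exceptional gap. Hence $P$ is a standard realization. ∎

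## 8. Proof of Corollary C

By definition, a cubic lamination lies in $\mathrm{CU}^c$ if it has at most one periodic rotational set, and each nondegenerate periodic class has a cycle of edges with attached Fatou gaps whose period equals the vertex period. Central laminations have both properties by Section 3.

Conversely, let $\lambda\in\mathrm{CU}^c$ be nontrivial. The main theorem of [BOPT16] gives a major arc such that no leaf of $\lambda$ crosses a leaf of $\Lambda$, and $\lambda|_U$ projects to a cardioid lamination $\kappa$. Moreover, either the arc is regular, or $\lambda\supset\Lambda$ and the vassal is a gap of $\lambda$. In the second case, $\lambda$ is central by Lemma 4.

In the regular case, each periodic leaf lies in a copy of $U$, and hence in $U$. The map $\pi$ is injective on the periodic points of $U$. So any nondegenerate periodic class of $\lambda$ is the lift of the unique such class of $\kappa$. It is then invariant and rotational, and its holes form one cycle. They are filled by the definition of $\mathrm{CU}^c$, so this class is a center.

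If there is no nondegenerate periodic class, the fixed point theorem of [BFMOT], stated in [BOPT16, §2.4], gives an invariant Fatou gap. That gap is a center.

The realization statement follows from Theorem B(2). ∎
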